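\documentclass[a4paper]{amsart}

\usepackage{amsthm, amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ov}{\overline}
\newcommand{\td}{\tilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Bottom of the spectrum for random walk among random traps]{The bottom of the spectrum for random walk among random traps on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the smallest eigenvalues of Bouchaud's trap model in a large box of $\Z^d$, $d \ge 2$, for every value of the asymmetry parameter and with Dirichlet or periodic boundary conditions. When the depths of the traps have a regularly varying tail, of any index, we find an almost sure equivalent of each eigenvalue. The inverse eigenvalues are obtained by merging a deterministic list, given by homogenisation, with a list attached to the deepest traps. This yields their joint limit law, the critical case included, and decides whether the Dirichlet eigenfunctions localise. For an arbitrary law, the formula remains true up to a constant factor, which cannot be removed, and we give the exact moment condition for almost sure diffusive behaviour.
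\end{abstract}

\maketitle

\section{Introduction}
Let $d \ge 2$, and attach to the sites of $\Z^d$ independent and identically distributed random variables $(\tau_x)_{x \in \Z^d}$, the \emph{depths} of the traps. Their law is $\P$, with expectation $\E$. Given $a \in [0,1]$, the random walk among random traps, or Bouchaud's model, is the Markov process with generator
$$
\L f(x) = \frac{1}{\tau_x} \sum_{y \sim x} \omega_{xy} (f(y)-f(x)), \qquad \omega_{xy} = \tau_x^a \tau_y^a,
$$
where $y \sim x$ means that $x$ and $y$ are nearest neighbours. We restrict it to $B_n = \{-n,\ldots,n\}^d$ in one of two ways. In the \emph{Dirichlet case}, the walk is killed when it leaves $B_n$. In the \emph{periodic case}, opposite faces of $B_n$ are joined by edges, so that $B_n$ becomes a torus. In both cases, $\lambda_{n,1} \le \lambda_{n,2} \le \cdots$ are the non-zero eigenvalues of $-\L$. Thus $\lambda_{n,1}$ is the principal eigenvalue in the first case and the spectral gap in the second. Our purpose is to find an equivalent of $\lambda_{n,k}$ for each fixed $k$.

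Let $F(y) = \P[\tau_0 > y]$ and $h(x) = \inf\{y : F(y) \le 1/x\}$. The first assumption below is in force throughout. The other two are used only where stated.

\noindent \textbf{Assumption 1.} $\tau_0 \ge 1$.

\noindent \textbf{Assumption 2.} $F$ does not vanish, and $\liminf_{y \to \infty} F(2y)/F(y) > 0$.

\noindent \textbf{Assumption 2'.} $F$ varies regularly at infinity with index $-\alpha$, for some $\alpha > 0$.

Assumptions 1 and 2' are those of Mourrat \cite{mo}. Assumption 2 is weaker than Assumption 2', and allows slowly varying tails for instance.

The answer involves two lists of times. The first is deterministic. Let
$$
q_n = (\ln \ln n)^3, \qquad t_n = h(n^d/q_n), \qquad m_n = \E[\tau_0 \1_{\{\tau_0 \le t_n\}}].
$$
Let $\sigma \in [1,\infty)$ be the effective conductivity of the network $\omega$, defined in \eqref{sigma}; it equals $1$ if $a=0$. Let $\mu_1 \le \mu_2 \le \cdots$ be the non-zero eigenvalues of $-\Delta$ on $O = (-1,1)^d$, with the same boundary condition as $\L$. The \emph{bulk times} are the numbers $n^2 m_n/(\sigma \mu_j)$, $j \ge 1$.

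For the second list, let $H_n$ be the space of functions that vanish outside $B_n$ (Dirichlet case), or of functions on the torus with zero sum (periodic case). We equip it with the scalar product associated with the Dirichlet form
$$
\cE(f) = \sum_{\text{edges } \{x,y\}} \omega_{xy} (f(y)-f(x))^2.
$$
For $x \in B_n$, define $G_x \in H_n$ by $\cE(G_x,f) = f(x)$ for all $f \in H_n$, and set
$$
G_n(x,y) = G_x(y), \qquad w_x = \tau_x G_n(x,x).
$$
Let $W$ be the diagonal matrix with entries $(w_x)_{x \in B_n}$. Let $\Pi$ be the identity of $\R^{B_n}$ in the Dirichlet case, and the Euclidean projection onto the orthogonal complement of $(\sqrt{\tau_x})_{x \in B_n}$ in the periodic case. The \emph{trap times} $\theta_{n,1} \ge \theta_{n,2} \ge \cdots$ are the eigenvalues of $\Pi W \Pi$. In the Dirichlet case they are just the numbers $w_x$, and $w_x$ is the mean total time spent at $x$ by the walk started there. In the periodic case the non-zero ones interlace the $w_x$, and when these are distinct they are the roots of $\sum_x \tau_x/(\theta - w_x) = 0$.

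We merge the two lists, with multiplicities, and write $\Theta_{n,1} \ge \Theta_{n,2} \ge \cdots$ for the result.

\begin{thm}
\label{main}
Let $k \ge 1$. The following holds with either boundary condition.
\begin{enumerate}
\item
\label{main:equiv}
Under Assumption 2, for almost every environment,
$$
\lim_{n \to \infty} \lambda_{n,k} \, \Theta_{n,k} = 1.
$$
\item
\label{main:any}
For any law of $\tau_0$, there is a constant $C$ such that, for almost every environment and all large $n$, we have $C^{-1} \le \lambda_{n,k} \, \Theta_{n,k} \le C$.
\item
\label{main:moment}
Consider the moment $\E[\tau_0 \ln \tau_0]$ if $d=2$, and $\E[\tau_0^{d/2}]$ if $d \ge 3$. If it is finite, then almost surely
$$
\lim_{n \to \infty} n^2 \lambda_{n,k} = \frac{\sigma \mu_k}{\E[\tau_0]}.
$$
If it is infinite, then almost surely $\liminf_n n^2 \lambda_{n,1} = 0$.
\end{enumerate}
\end{thm}

Part (\ref{main:equiv}) is false for some laws, as shown in section \ref{s:irregular}.

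Under Assumption 2', we can pass to the limit in law. Let $g_n = \ln n$ if $d=2$ and $g_n = 1$ if $d \ge 3$, and put
$$
u_n = g_n h(n^d), \qquad \kappa_n = n^2 m_n/u_n.
$$
Then $\kappa_n \to 0$ if $\alpha < d/2$, and $\kappa_n \to \infty$ if $\alpha > d/2$. Writing $R(A)$ for the effective resistance between a set $A$ and infinity in the network $\omega$, define
$$
\Gamma = \left|
\begin{array}{ll}
1/(2\pi\sigma) & \text{if } d=2, \\
R(\{0\}) & \text{if } d \ge 3 \text{ and } a=0, \\
R(\{0\} \cup \{x : x \sim 0\}) & \text{if } d \ge 3 \text{ and } a>0.
\end{array}
\right.
$$
This quantity is positive and bounded, and it is random only in the last case. Let $Z_1 > Z_2 > \cdots$ be the points of a Poisson process on $(0,\infty)$ with on average $2^d s^{-\alpha}$ points above $s$. Let $(\Gamma_i)$ be independent copies of $\Gamma$, independent of $(Z_i)$.

\begin{thm}
\label{law}
Suppose that Assumption 2' holds and that $\kappa_n \to \kappa \in [0,\infty]$, if necessary along a subsequence.
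\begin{enumerate}
\item
\label{law:bulk}
If $\kappa = \infty$, then $n^2 m_n \lambda_{n,k} \to \sigma \mu_k$ in probability for every $k$.
\item
\label{law:poisson}
If $\kappa < \infty$, then the finite-dimensional laws of $\big((u_n \lambda_{n,k})^{-1}\big)_{k \ge 1}$ converge to those of the decreasing rearrangement of the numbers
$$
\frac{\kappa}{\sigma \mu_j} \quad (j \ge 1) \qquad \text{and} \qquad Z_i \Gamma_i \quad (i \ge 1).
$$
There is one exception: in the periodic case with $\alpha < 1$, the $Z_i \Gamma_i$ are replaced by the positive roots $\theta$ of $\sum_i Z_i/(\theta - Z_i\Gamma_i) = 0$.
\item
\label{law:loc}
In the Dirichlet case, let $\psi_{n,k}$ be an eigenfunction for $\lambda_{n,k}$ such that $\sum_x \tau_x \psi_{n,k}(x)^2 = 1$. For each $\eps > 0$, the following holds with probability tending to one. If $\Theta_{n,k} = w_x$ for some site $x$, then $\tau_x \psi_{n,k}(x)^2 \ge 1-\eps$. Otherwise, $\max_x \tau_x \psi_{n,k}(x)^2 \le \eps$.
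\end{enumerate}
\end{thm}

For example, in the Dirichlet case with $\kappa < \infty$, for every positive $s \neq \kappa/(\sigma\mu_1)$,
\begin{equation}
\label{frechet}
\P\left[ \frac{1}{u_n \lambda_{n,1}} \le s \right] \xrightarrow[n \to \infty]{} \exp\left(-2^d \, \E[\Gamma^\alpha] \, s^{-\alpha}\right) \1_{\{s > \kappa/(\sigma \mu_1)\}}.
\end{equation}

The picture behind these results is the following. The walk can be slow because it has to diffuse across the box, or because it sits in one deep trap. Points have zero capacity in dimension two and higher, so a slowly varying mode hardly feels a few isolated sites, and the two mechanisms do not interact. When $a>0$, a deep trap is short-circuited with its neighbours, which explains the form of $\Gamma$. For $d \ge 3$, the slowest trap then need not be the deepest one.

The problem of describing the edge of the spectrum was raised by Ben Arous and \v{C}ern\'y \cite{rev}. For $d \ge 2$, the best result we know of is that of \cite{mo}, which concerns the principal Dirichlet eigenvalue under Assumption 2'. It states that $\lambda_{n,1} = n^{-\max(2,d/\alpha)+o(1)}$ almost surely, and that $\lambda_{n,1}$ is of order $n^{-2}$ if $\alpha > d/2$. If $\alpha < 1$, it gives the order of magnitude in probability, with a gap of a factor $\ln n$ when $d=2$ and $a>0$. For $1 \le \alpha \le d/2$ it gives only the exponent, and conservative dynamics are left open. In dimension one, which we do not discuss, Faggionato \cite{fag} proved a general continuity theorem for the spectrum and deduced the joint limit law for $\alpha<1$.

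Several parts of our answer have counterparts elsewhere. On the complete graph, Bovier and Faggionato \cite{bf} analysed the trap model through a secular equation like ours. On the torus, for $a=0$ and $\alpha<1$, Jara, Landim and Teixeira \cite{jlt} showed that the motion among the deepest traps converges to a $K$-process. Depths weighted by a local Green function appear in the scaling limits for $a>0$ of Barlow and \v{C}ern\'y \cite{bc} and Mourrat \cite{mo2}. For the random conductance model with small conductances, a dichotomy between homogenisation and localisation was established by Flegel, Heida and Slowik \cite{fhs} and Flegel \cite{fl1,fl2}. Finally, the coexistence of global and local vibrations is well known for deterministic media with concentrated masses \cite{lp,ryb}.

Our method is to view $\sum_x \tau_x f(x)^2$ as a quadratic form on $H_n$, and to split it according to whether $\tau_x$ exceeds $t_n$. The shallow part is close in operator norm to its mean. To see this we follow the idea of \cite{mo} of bounding truncated sums $\sum_y G(x,y)\tau_y$, but with exponential moments, which lose only a constant. The deep part is almost diagonal, by the maximum principle, and is almost orthogonal to the shallow part. No heat kernel estimate for the network $\omega$ is needed.

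\noindent \textbf{Remark.} At $\alpha = d/2$, the law in \eqref{frechet} can have an atom. Take $d=2$ and $F(y) \sim b/y$. Then $h(n^2) \sim b n^2$ and $m_n \sim 2b \ln n$, so $\kappa = 2$. Since $\mu_1 = \pi^2/2$, the atom has mass $e^{-\pi/2}$. The principal eigenfunction therefore localises on one site with probability tending to $1-e^{-\pi/2}$, whatever $a$ and $b$.

We record at once what we need to know about the environment. Let $\|\cdot\|$ be the supremum norm, and set
$$
D_n = \{x \in B_n : \tau_x > t_n\}, \qquad t_n' = h\big(n^d/(\ln\ln n)^2\big),
$$
$$
r_n = \lfloor n/(\ln n)^3 \rfloor, \qquad L_n = (d+2) \ln n.
$$
Fix $M$ with $F(M) \le (4de)^{-4}$. An edge is \emph{good} if both its ends have depth at most $M$. A site $x$ is \emph{tame} if $\tau_y \le M$ whenever $0 < \|y-x\| \le 2$.

\begin{prop}
\label{env}
Let $k \ge 1$. For any law of $\tau_0$, almost every environment and all large $n$:
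\begin{enumerate}
\item
\label{env:few}
$|D_n| \le C q_n$, and $\big| \|x\| - \|y\| \big| > 4 r_n$ for distinct $x,y \in D_n$;
\item
\label{env:exist}
$B_{n/2}$ contains $k+1$ tame sites of depth at least $t_n'$, at mutual distances larger than $4r_n$;
\item
\label{env:paths}
on a self-avoiding path with at least $L_n$ edges, drawn in $\Z^d$ from a point of $B_{2n}$ or drawn on the torus $B_n$, at least half of the edges are good.
\end{enumerate}
\end{prop}
\begin{proof}
Note that $\P[\tau_0 > h(x)] \le 1/x \le \P[\tau_0 \ge h(x)]$. Let $N = 2^j \le n < 2N$, with $j$ large. Then $D_n$ is contained in $\{x \in B_{2N} : \tau_x > t_N\}$. The size of this set is binomial with mean at most $5^d q_N$, so it exceeds $3 \cdot 5^d q_N$ with probability at most $e^{-q_N}$. The mean number of pairs in it whose norms differ by at most $4r_{2N}$ is at most $C q_N^2/(\ln N)^3$. Both bounds are summable in $j$, which gives (\ref{env:few}).

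For (\ref{env:exist}), place in $B_{N/2}$ a family of $k+1$ cubes of side $cN$, at mutual distances at least $cN$. The events that $x$ is tame and $\tau_x \ge t'_{2N}$ are independent for $x \in 5\Z^d$. The probability that none occurs in a given cube is at most $\exp(-c (\ln\ln N)^2)$, which is summable in $j$.

A self-avoiding path with $L$ edges, fewer than half of them good, visits at least $L/4$ sites deeper than $M$. Such a path exists from a given site with probability at most $(2d)^L 2^{L+1} F(M)^{L/4} \le 2e^{-L}$. Summing over the starting point and over $L \ge L_n$ gives $Cn^{-2}$, and (\ref{env:paths}) follows.
\end{proof}

Section \ref{s:hom} deals with the homogenisation of $\cE$. Sections \ref{s:shallow} and \ref{s:deep} treat the shallow and the deep traps, and section \ref{s:as} puts them together. Theorem \ref{law} is proved in section \ref{s:law}, and section \ref{s:irregular} contains the counterexample.

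Theorem \ref{main} is deduced as follows. Part (\ref{main:moment}) is proved as Theorem \ref{moment}. Theorem \ref{general} states that, for any law and any $\eps>0$, almost surely for large $n$,
$$
|\lambda_{n,k}^{-1} - \Theta_{n,k}| \le \eps \Theta_{n,k} + C_\eps g_n t_n, \qquad \min(\lambda_{n,k}^{-1}, \Theta_{n,k}) \ge c g_n t_n'.
$$
Since $t_n' \ge t_n$, this gives part (\ref{main:any}). Under Assumption 2, for fixed $j$ and large $n$,
$$
F(2^j t_n) \ge c^{j+1} F(t_n/2) \ge c^{j+1} q_n/n^d > (\ln\ln n)^2/n^d.
$$
Hence $t_n'/t_n \to \infty$, and part (\ref{main:equiv}) follows.

\noindent \textbf{Notations.} We write $\Lambda_n$ for $\Z^d$ in the Dirichlet case and for the torus in the periodic case. Cubes and the graph distance $\dist$ are understood in $\Lambda_n$. The Euclidean norm is $|\cdot|$, and $|u|_2^2 = \sum_x u(x)^2$. The constants $c, C > 0$ are deterministic and may change from line to line.

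Let $\cE^\circ$ be the form $\cE$ with all conductances equal to $1$, and let $\cE_\ell^\circ(u) = \cE^\circ(u) + \ell^{-2}|u|_2^2$. Assumption 1 and the Poincar\'e inequality give
\begin{equation}
\label{poincare}
\cE_n^\circ(f) \le C \cE(f) \qquad (f \in H_n).
\end{equation}
For a quadratic form $Q$ on $H_n$, let $\nu_k(Q)$ be its $k$-th largest eigenvalue relative to $\cE$. Then
\begin{equation}
\label{variational}
\lambda_{n,k}^{-1} = \nu_k(Q_n), \qquad Q_n(f) = \min_b \sum_{x \in B_n} \tau_x (f(x)-b)^2.
\end{equation}
Here and below, $b$ ranges over $\{0\}$ in the Dirichlet case and over $\R$ in the periodic case.

The Dirichlet Green function of $\cE^\circ$ in a translate $I$ of $B_\ell$ satisfies, for $x,y \in I$,
\begin{equation}
\label{green}
G_I^\circ(x,y) \le \left|
\begin{array}{ll}
C_0 \ln\big(8\ell/(1+\|x-y\|)\big) & \text{if } d=2, \\
C_0 (1+\|x-y\|)^{2-d} & \text{if } d \ge 3,
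\end{array}
\right.
\end{equation}
see \cite[Chapters 4 and 6]{ll}. For $\ell \le n/2$, let $\gamma_\ell$ be a $[0,1]$-valued cut-off that equals $1$ on $B_{\ell/2}$, vanishes outside $B_\ell$, and has increments at most $C/\ell$. Let $\pi$ be a measure on $x+B_{\ell/2}$. The Cauchy--Schwarz inequality, applied to $\gamma_\ell(\cdot - x)u$, gives
\begin{equation}
\label{dual}
\Big( \sum_y \pi(y) u(y) \Big)^2 \le C \, \cE_\ell^\circ(u) \sum_{y,z} \pi(y) \pi(z) G^\circ_{x+B_\ell}(y,z).
\end{equation}
With \eqref{poincare}, this shows in particular that $G_n(x,x) \le C g_n$.

\section{Homogenisation of the Dirichlet form}
\label{s:hom}
The conductances $\omega$ are dependent and may have infinite mean, so we prove the homogenisation results that we need.

We say that $f_n \to f$ in $L^2$ if this holds for the functions $z \mapsto f_n(\lfloor nz \rfloor)$. Let $H$ be $H_0^1(O)$ in the Dirichlet case, and the space of periodic $H^1$ functions with zero mean in the periodic case. A \emph{test function} is a smooth function, compactly supported in $O$ in the first case, periodic with zero mean in the second. Since $\cE \ge \cE^\circ$, the discrete Rellich theorem applies: if $f_n \in H_n$ and $n^{2-d}\cE(f_n)$ is bounded, then a subsequence converges in $L^2(O)$ to an element of $H$.

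\subsection{Flattening a smooth function}
Let $\varrho(x,y)$ be the smallest number of good edges on a path from $x$ to $y$ in $\Lambda_n$. A first passage distance was used for a similar purpose by Barlow and Deuschel \cite{bd}. By part (\ref{env:paths}) of Proposition \ref{env}, almost surely for large $n$ and all $x \in B_{2n}$,
\begin{equation}
\label{fpp}
\dist(x,y) \ge L_n \quad \Rightarrow \quad \varrho(x,y) \ge \dist(x,y)/2.
\end{equation}

\begin{prop}
\label{flat}
Almost surely, the following holds. Let $\varphi$ be smooth, and compactly supported in $O$ or periodic according to the case. There are functions $\varphi_n^\flat$ on $\Lambda_n$ such that, for large $n$:
\begin{enumerate}
\item $\min \varphi \le \varphi_n^\flat \le \max \varphi$, and $\max_{x \in B_n} |\varphi_n^\flat(x) - \varphi(x/n)| \le C_\varphi L_n/n$;
\item $\varphi_n^\flat(x) = \varphi(x/n)$ if $\varphi(\cdot/n)$ is constant within distance $L_n$ of $x$;
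\item $\omega_{xy} (\varphi_n^\flat(x) - \varphi_n^\flat(y))^2 \le C_\varphi n^{-2}$ on every edge.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A/n$ bound the increments of $\varphi(\cdot/n)$ along edges. Use McShane's formula
$$
\varphi_n^\flat(x) = \min_y \big\{ \varphi(y/n) + 2A \varrho(x,y)/n \big\}
$$
for $x \in B_{2n}$, and set $\varphi_n^\flat = 0$ elsewhere. By \eqref{fpp}, a point $y$ with $\dist(x,y) \ge L_n$ does no better than $y=x$. This gives the first two properties. The increment of $\varphi_n^\flat$ is at most $2A/n$ on a good edge, where $\omega_{xy} \le M^2$, and is zero on any other edge.
\end{proof}

\subsection{Convergence of the energy}
Write $\nabla_i f(x) = f(x+e_i)-f(x)$ and $\omega_i(x) = \omega_{x,x+e_i}$. For $U \subset \R^d$, let
$$
\cE_U(f) = \sum_{x \in U \cap \Z^d} \sum_i \omega_i(x) (\nabla_i f(x))^2.
$$
Let $\cP$ be the closure in $L^2(\P)^d$ of the set of vectors $\nabla Y(0)$, where $Y$ is a bounded stationary field. Every $\xi \in \cP$ is centred, and its stationary extension $\xi(x)$ is almost surely the gradient of a function on $\Z^d$. We define
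\begin{equation}
\label{sigma}
\sigma = \inf_{\xi \in \cP} \sum_{i=1}^d \E\big[ \omega_i(0) (\1_{\{i=1\}} + \xi_i)^2 \big].
\end{equation}
Jensen's inequality gives $\sigma \ge 1$, with equality if $a=0$.

\begin{prop}
\label{gamma}
The constant $\sigma$ is finite, and almost surely the following holds.
\begin{enumerate}
\item
\label{gamma:inf}
If $U$ is open and bounded, and $f_n \to f \in H^1(U)$ in $L^2_{\mathrm{loc}}(U)$, then
$$
\liminf_n n^{2-d} \cE_{nU}(f_n) \ge \sigma \int_U |\nabla f|^2.
$$
\item
\label{gamma:sup}
For each test function $\varphi$, there is a uniformly bounded sequence $\varphi_n \in H_n$ with $\varphi_n \to \varphi$ in $L^2(O)$ and $n^{2-d}\cE(\varphi_n) \to \sigma \int_O |\nabla \varphi|^2$. In the Dirichlet case, given a neighbourhood $U$ of $\supp \nabla \varphi$, we can require that $\varphi_n = \varphi(\cdot/n)$ outside $nU$ for large $n$.
\end{enumerate}
\end{prop}
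\begin{proof}
For an integer $K$, let $\sigma_K$ be given by \eqref{sigma} with $\omega^K = \omega \wedge K$ in place of $\omega$. We recall the classical theory of the corrector for these uniformly elliptic conductances (see \cite{bis}). For $p \in \R^d$, the quantity $\sum_i \E[\omega_i^K(0)(p_i+\xi_i)^2]$ has a unique minimiser $\xi_p^K \in \cP$, which is linear in $p$. By the symmetries of the lattice, the minimum is $\sigma_K |p|^2$. The flux $j_{p,i}(x) = \omega_i^K(x)(p_i + \xi^K_{p,i}(x))$ has mean $\sigma_K p$, and $\sum_i (j_{p,i}(x) - j_{p,i}(x-e_i)) = 0$.

We first use Tartar's method of oscillating test functions. Let $V \in C_c^\infty(U;\R^d)$ and $Y_i(x) = V_i(x/n) + \xi^K_{V(x/n),i}(x)$. Then
$$
n^{2-d} \cE_{nU}(f_n) \ge 2 n^{1-d} \sum_{x,i} \omega_i^K Y_i \nabla_i f_n - n^{-d} \sum_{x,i} \omega_i^K Y_i^2.
$$
By the ergodic theorem, the last term tends to $\sigma_K \int |V|^2$. As the flux has no divergence, a summation by parts gives
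$$
n^{1-d} \sum_{x,i} \omega_i^K Y_i \nabla_i f_n = - n^{-d} \sum_{x,i,l} f_n(x) \, n \Big[ V_l\Big(\frac{x}{n}\Big) - V_l\Big(\frac{x-e_i}{n}\Big) \Big] j_{e_l,i}(x-e_i).
$$
Here $f_n$ converges strongly in $L^2$, and the rescaled flux converges weakly to its mean. The limit is therefore $-\sigma_K \int f \operatorname{div} V = \sigma_K \int V \cdot \nabla f$. Optimising over $V$ gives (\ref{gamma:inf}) with $\sigma_K$ in place of $\sigma$.

Applied to $f_n = \varphi_n^\flat$, this shows that $\sigma_\infty = \sup_K \sigma_K$ is finite. Hence $\xi_p^K$ is bounded in $L^2$. Along a subsequence, it converges weakly to some $\xi_p \in \cP$, linear in $p$. Weak lower semicontinuity for each truncated weight, followed by monotone convergence, gives
\begin{equation}
\label{corrector}
\sum_i \E[\omega_i(0)(p_i + \xi_{p,i})^2] \le \sigma_\infty |p|^2.
\end{equation}
So $\sigma \le \sigma_\infty$. The reverse inequality is obvious, and (\ref{gamma:inf}) is proved.

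For (\ref{gamma:sup}), choose $\chi : \Z^d \to \R^d$ with $\nabla_i \chi_l(x) = \xi_{e_l,i}(x)$, and let $\ov\chi_n$ be its average over $B_n$. By the ergodic theorem, $\nabla\chi$ tends weakly to $0$ in $L^2(O)$ after rescaling. By Rellich's theorem, $\Phi_n(x) = (x + \chi(x) - \ov\chi_n)/n$ then tends to the identity in $L^2(O)$. Thus $f_n = \varphi \circ \Phi_n$ tends to $\varphi$ in $L^2(O)$, and
$$
n \nabla_i f_n(x) = \big(\nabla \varphi(x/n) + \delta_{n,i}(x)\big) \cdot \big(e_i + \nabla_i \chi(x)\big),
$$
where $\delta_{n,i}$ is bounded and tends to $0$ in measure. The field $\omega_i |e_i + \nabla_i\chi|^2$ is stationary and integrable by \eqref{corrector}. Splitting it at a large level and using the ergodic theorem, we see that $\delta_{n,i}$ does not contribute to the energy in the limit. By \eqref{corrector} again,
$$
\limsup_n n^{2-d} \cE_{nO}(f_n) \le \sigma \int_O |\nabla\varphi|^2.
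$$

It remains to restore the boundary condition. Take $\eta \in C_c^\infty(O;[0,1])$ and set $\varphi_n = \eta_n^\flat f_n + (1-\eta_n^\flat)\varphi_n^\flat$. On an edge $\{x,y\}$, the increment of $\varphi_n$ is
$$
\eta_n^\flat(x) \nabla f_n + (1-\eta_n^\flat(x)) \nabla \varphi_n^\flat + (f_n - \varphi_n^\flat)(y) \nabla \eta_n^\flat.
$$
By Proposition \ref{flat}, the last term has energy $o(n^{d-2})$, because $f_n - \varphi_n^\flat \to 0$ in $L^2$. In the Dirichlet case, take $\eta$ supported in $U$ and equal to $1$ near $\supp\nabla\varphi$. The middle term then vanishes for large $n$. In the periodic case, take $\eta = 1$ on $(1-\delta)O$. The middle term then has energy at most $C_\varphi \delta n^{d-2}$. We let $\delta \to 0$ by a diagonal argument, and subtract from $\varphi_n$ its average, which tends to $0$. In both cases $\limsup n^{2-d}\cE(\varphi_n) \le \sigma\int|\nabla\varphi|^2$, and (\ref{gamma:inf}) gives the matching lower bound.
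\end{proof}

Let $\varphi_n$ be as in (\ref{gamma:sup}), and let $f_n \in H_n$ converge to $f$ with $n^{2-d}\cE(f_n)$ bounded. Applying (\ref{gamma:inf}) to $\varphi_n + s f_n$ and letting $s \to 0$ from both sides, we get
\begin{equation}
\label{polar}
n^{2-d} \cE(\varphi_n, f_n) \to \sigma \int_O \nabla\varphi \cdot \nabla f.
\end{equation}

\begin{prop}
\label{bulk}
Almost surely, $n^{-2} \nu_j(|\cdot|_2^2) \to 1/(\sigma\mu_j)$ for every $j$.
\end{prop}
\begin{proof}
Approximate the first $j$ eigenfunctions of $-\Delta$ in $H$ by test functions, and consider the associated sequences $\varphi_n$. Their rescaled Gram matrices converge, both in $L^2$ and, by \eqref{polar}, in energy. The min-max principle gives $\liminf n^{-2}\nu_j \ge 1/(\sigma\mu_j)$. The first $j$ discrete eigenvectors, normalised by $|f|_2^2 = n^d$, then have energy $O(n^{d-2})$. Along subsequences, they converge to an orthonormal family of $L^2(O)$ contained in $H$. Part (\ref{gamma:inf}) of Proposition \ref{gamma}, applied to their linear combinations, gives the other bound.
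\end{proof}

\subsection{Effective resistance in the plane}
Let $R_n$ be the effective resistance between $0$ and $\Z^d \setminus B_n$. It is the supremum of $f(0)^2/\cE(f)$ over functions $f$ supported in $B_n$. The next result is known for i.i.d.\ conductances \cite{cer}, and for ergodic ones under moment conditions \cite{ads}.

\begin{prop}
\label{resist}
If $d=2$, then almost surely $R_n/\ln n \to 1/(2\pi\sigma)$.
\end{prop}
\begin{proof}
Fix a large integer $L$. Choose a test function $\varphi$ that equals $1$ for $|z| \le 2/L$, vanishes for $|z| \ge 1/2$, and satisfies $\int|\nabla\varphi|^2 \le 2\pi/\ln(L/5)$. Take $\varphi_n$ from Proposition \ref{gamma} with $U = \{3/(2L) < |z| < 3/4\}$. For $j \ge j_0$, the functions $\varphi_{L^j}$ equal $1$ at the origin, and their gradients have disjoint supports. Their sum over $j_0 \le j \le \log_L n$ is supported in $B_n$, and shows that
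$$
\liminf_n \frac{R_n}{\ln n} \ge \frac{\ln(L/5)}{2\pi\sigma \ln L}.
$$
Letting $L \to \infty$ gives the lower bound.

Now let $V(z) = z/(2\pi|z|^2)$ and $U = \{1 \le |z| < 2\}$. Define
$$
\beta_j = \sup\Big\{ \Big( \sum_{x \in 2^j U} V(x) \cdot \nabla f(x) \Big)^2 : \cE_{2^j U}(f) \le 1 \Big\},
$$
which is finite since $\omega \ge 1$. Let $f_j$ be maximisers. After subtracting constants and passing to a subsequence of any given subsequence, $f_j$ converges at scale $2^j$, locally in $L^2$ in the interior of $U$, to some $f$. Moreover the rescaled gradients converge weakly in $L^2(U)$ to $\nabla f$. Part (\ref{gamma:inf}) of Proposition \ref{gamma} gives $\sigma\int_U |\nabla f|^2 \le 1$, and the sum in the definition of $\beta_j$ tends to $\int_U V \cdot \nabla f$. Hence
$$
\limsup_j \beta_j \le \frac{1}{\sigma} \int_U |V|^2 = \frac{\ln 2}{2\pi\sigma}.
$$
The potential kernel $\mathfrak{a}$ of the discrete Laplacian satisfies $\nabla\mathfrak{a}(x) = V(x) + O(|x|^{-2})$, by \cite[Theorem 4.4.4]{ll}. For $f$ supported in $B_n$, we have $f(0) = -\sum_x \nabla\mathfrak{a}(x)\cdot\nabla f(x)$. The error term is square summable, so by the Cauchy--Schwarz inequality
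$$
|f(0)| \le \bigg( C + \Big( \sum_{0 \le j \le \log_2 n + 2} \beta_j \Big)^{1/2} \bigg) \cE(f)^{1/2}.
$$
This is the upper bound.
\end{proof}

\section{The shallow traps}
\label{s:shallow}
Let $\td\tau_x = \tau_x$ if $x \in B_n \setminus D_n$, and $\td\tau_x = 0$ otherwise. These variables are independent, take values in $[0,t_n]$, and have mean $m_n$ on $B_n$. Let $S_n = \sum_x \td\tau_x$.

\begin{prop}
\label{kato}
There is a constant $C$, depending only on $d$, with the following property. Let $\delta \in (0,1/2]$ and $\ell = \lfloor \delta n \rfloor$. Almost surely, for large $n$ and all finitely supported $u$ on $\Lambda_n$,
$$
\sum_x \td\tau_x u(x)^2 \le C (\ell^2 m_n + g_n t_n) \, \cE^\circ_\ell(u).
$$
\end{prop}
\begin{proof}
Let $I$ be a translate of $B_\ell$, let $x \in I$, and put $Y = \sum_y G^\circ_I(x,y) \td\tau_y$. Take $s = \ln n/(C_0 g_n t_n)$, with $C_0$ as in \eqref{green}. From $e^v \le 1 + v e^v$ we get
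$$
\ln \E[e^{sY}] \le s m_n \sum_{y \in I} G_I^\circ(x,y) \exp\big(s t_n G_I^\circ(x,y)\big).
$$
If $d=2$, the exponential is at most $8\ell/(1+\|x-y\|)$. If $d \ge 3$, it is at most $e$ when $\|x-y\| \ge \ln n$, and at most $n$ otherwise. In both cases the sum is at most $C\ell^2$ for large $n$. By Markov's inequality,
$$
\P\big[ Y > C \ell^2 m_n + (2d+2) C_0 g_n t_n \big] \le n^{-2d-2}.
$$
There are $O(n^{2d})$ pairs $(I,x)$ such that $I$ meets $B_n$. So almost surely, for large $n$, all the variables $Y$ are at most $C(\ell^2 m_n + g_n t_n)$.

The spectral radius of the non-negative matrix $(G_I^\circ(x,y)\td\tau_y)$ is bounded by its largest row sum. For $u$ supported in $I$, we thus have
$$
\sum_x \td\tau_x u(x)^2 \le C(\ell^2 m_n + g_n t_n) \, \cE^\circ(u).
$$
For general $u$, apply this to $\gamma_\ell(\cdot - z)u$ and sum over $z \in \Lambda_n$. The result follows from the bounds $\sum_z \gamma_\ell(x-z)^2 \ge c\ell^d$ and $\sum_z \cE^\circ(\gamma_\ell(\cdot-z)u) \le C\ell^d \cE_\ell^\circ(u)$.
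\end{proof}

\begin{prop}
\label{shallow}
For each $\eps \in (0,1)$ there is $C_\eps$ such that almost surely, for large $n$, all $f \in H_n$ and all $b$,
$$
\Big| \sum_x \td\tau_x (f(x)-b)^2 - m_n |f|_2^2 - S_n b^2 \Big| \le \eps S_n b^2 + (\eps n^2 m_n + C_\eps g_n t_n) \cE(f).
$$
\end{prop}
\begin{proof}
We distinguish two kinds of integers $n$, according to a large constant $K$ that will depend on $\eps$.

Suppose that $n^2 m_n \le K g_n t_n$. The left-hand side is at most
$$
\eps S_n b^2 + (1+\eps^{-1}) \sum_x \td\tau_x f(x)^2 + m_n |f|_2^2.
$$
Proposition \ref{kato} with $\delta = 1/2$ and \eqref{poincare} give the result.

Suppose now that $n^2 m_n > K g_n t_n$. We claim that, given $\eps'>0$, we can choose $K$ so that almost surely, for large $n$ of this kind and all finitely supported $u$,
\begin{equation}
\label{lln}
\Big| \sum_{x \in B_n} (\td\tau_x - m_n) u(x)^2 \Big| \le \eps' n^2 m_n \, \cE_n^\circ(u).
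\end{equation}
In the Dirichlet case, the proposition follows by taking $u=f$. In the periodic case, take $u = f-b$, for which $|u|_2^2 = |f|_2^2 + |B_n| b^2$. The choice $u=1$ shows that $|S_n - m_n|B_n|| \le \eps' m_n |B_n|$, and the proposition follows again.

To prove \eqref{lln}, assume $\cE_n^\circ(u) = 1$. Let $\ell = \lfloor\delta n\rfloor$, and let $\ov u(x)$ be the average of $u$ over $x+B_\ell$. Then $\cE_n^\circ(\ov u) \le 1$ and $\cE^\circ_\ell(u - \ov u) \le C$. Apply Proposition \ref{kato} to $u - \ov u$ with parameter $\delta$, and to $u+\ov u$ with parameter $1/2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{lln1}
\sum_{x \in B_n} (\td\tau_x + m_n) \, |u(x)^2 - \ov u(x)^2| \le C (\delta + K^{-1/2}) \, n^2 m_n.
\end{equation}
Next, $|\ov u| \le C_\delta n^{1-d/2}$ and $|\nabla \ov u| \le C_\delta n^{-d/2}$ everywhere. Divide $B_n$ into $J^d$ boxes with sides as equal as possible. On each box $I$, the function $\ov u^2$ is at most $C_\delta n^{2-d}$ and oscillates by at most $C_\delta n^{2-d}/J$. Chernoff's bound gives
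$$
\P\Big[ \Big| \sum_{x \in I} (\td\tau_x - m_n) \Big| > \frac{m_n |I|}{J} \Big] \le 2 \exp\Big( - \frac{m_n |I|}{3 J^2 t_n} \Big).
$$
We have $n^d m_n/t_n > K n^{d-2} g_n \ge K \ln n$, so this probability is at most $2n^{-2}$ if $K$ is large in terms of $J$. Hence almost surely, for large $n$ and all $u$,
\begin{equation}
\label{lln2}
\Big| \sum_{x \in B_n} (\td\tau_x - m_n) \ov u(x)^2 \Big| \le C_\delta \, n^2 m_n/J.
\end{equation}
We obtain \eqref{lln} from \eqref{lln1} and \eqref{lln2} by choosing first $\delta$, then $J$, then $K$.
\end{proof}

\section{The deep traps}
\label{s:deep}
We call a site $x \in B_n$ \emph{interior} if $\|x\| \le n - r_n$ in the Dirichlet case. In the periodic case, every site is interior. For interior $x$, let $v_x$ be the Green function of the cube $x+B_{r_n}$ with pole $x$. It is supported in this cube, and $\cE(v_x,u) = u(x)$ for every $u$ supported there. Hence $v_x(x) = \cE(v_x)$ is the supremum of $u(x)^2/\cE(u)$ over such $u$.

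\begin{prop}
\label{local}
Almost surely, for large $n$ and all interior $x$, the following holds.
\begin{enumerate}
\item
\label{local:low}
If $d=2$, then $v_x(x) \ge c \ln n$. If $d \ge 3$, then $v_x(x) \ge c(\ln n)^{-d}$, and $v_x(x) \ge c$ if $x$ is tame.
\item
\label{local:close}
$\cE(G_x - v_x) \le C \ln\ln n$ if $d=2$, and $\cE(G_x - v_x) \le C n^{-1/2}$ if $d \ge 3$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $r = r_n$. If $d=2$, let $u(y) = [\ln(r/2) - \ln(\varrho(x,y) \vee L_n)]_+$. By \eqref{fpp}, this function is supported in $x+B_r$, and its increment on a good edge at $y$ is at most $C/(1+\dist(x,y))$. It is constant across the other edges. So $\cE(u) \le C\ln n$, while $u(x) \sim \ln n$.

If $d \ge 3$, take the indicator of $\{y : \varrho(x,y) = 0\}$. This set lies in $x + B_{L_n}$, and all edges leaving it are good, so its indicator has energy at most $C (\ln n)^d$. If $x$ is tame, take instead the indicator of $x+B_1$, as in \cite{mo}. This proves (\ref{local:low}).

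For (\ref{local:close}), let $f \in H_n$. Write $f = u + f'$, where $u$ is supported in $x+B_r$ and $f'$ is harmonic for the conductances $\omega$ at every point of this cube. The two terms are orthogonal for $\cE$, and
$$
\cE(G_x - v_x, f) = f(x) - u(x) = f'(x).
$$
By the Poincar\'e inequalities for $f$ and for $u$, we have $\cE_n^\circ(f') \le C\cE(f)$. We may assume that $f'(x) \ge 0$. For each $j \in \{1,\ldots,r\}$, the maximum principle gives a point $y_j$ with $\|y_j - x\| = j$ and $f'(y_j) \ge f'(x)$. Note that $\|y_i - y_j\| \ge |i-j|$. Apply \eqref{dual} to the uniform measure on these points, with $\ell = \lfloor n/2 \rfloor$. We get
$$
f'(x)^2 \le C \cE(f) \, \frac{1}{r^2} \sum_{i,j=1}^r G^\circ_{x+B_\ell}(y_i,y_j).
$$
By \eqref{green}, the last average is at most $C\ln(n/r)$ if $d=2$, and at most $C (\ln r)/r$ if $d \ge 3$. It remains to take $f = G_x - v_x$, shifted by a constant in the periodic case.
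\end{proof}

In particular, uniformly over interior $x$,
\begin{equation}
\label{Gv}
\cE(G_x - v_x) = o(1/q_n) \, \cE(v_x), \qquad G_n(x,x) = (1+o(1)) \, v_x(x).
\end{equation}
Let $P$ be the orthogonal projection of $H_n$ onto the span of $(G_x)_{x \in D_n}$. Its kernel consists of the functions that vanish on $D_n$.

\begin{prop}
\label{deep}
Almost surely, as $n \to \infty$:
\begin{enumerate}
\item
\label{deep:gram}
the matrix $\big( G_n(x,y)/\sqrt{G_n(x,x) G_n(y,y)} \big)_{x,y \in D_n}$ differs from the identity by $o(1)$ in operator norm, and uniformly in $f \in H_n$,
\begin{equation}
\label{EPf}
\cE(Pf) = (1+o(1)) \sum_{x \in D_n} \frac{f(x)^2}{G_n(x,x)};
\end{equation}
\item
\label{deep:small}
$|Pf|_2^2 = o(n^2) \, \cE(f)$, uniformly in $f \in H_n$.
\end{enumerate}
\end{prop}
\begin{proof}
By part (\ref{env:few}) of Proposition \ref{env}, at most one site $x_0 \in D_n$ is not interior. If there is one, set $v_{x_0} = G_{x_0}$. The functions $(v_x)_{x \in D_n}$ are then orthogonal for $\cE$. Indeed, those of interior sites have disjoint and non-adjacent supports, and $\cE(G_{x_0},v_y) = v_y(x_0) = 0$ for interior $y \in D_n$. By \eqref{Gv} and the bound $|D_n| \le Cq_n$, for every $\zeta \in \R^{D_n}$,
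$$
\cE\Big( \sum_x \zeta_x (G_x - v_x) \Big) \le |D_n| \sum_x \zeta_x^2 \, \cE(G_x - v_x) = o(1) \sum_x \zeta_x^2 \, \cE(v_x).
$$
Hence $\cE(\sum \zeta_x G_x) = (1+o(1)) \sum \zeta_x^2 G_n(x,x)$, which is the first claim. Formula \eqref{EPf} follows, because $\cE(Pf)$ is the value at $f|_{D_n}$ of the quadratic form of the inverse of $(G_n(x,y))_{x,y \in D_n}$.

If (\ref{deep:small}) fails, then along a subsequence there are functions $f_n = Pf_n$ with $n^{2-d}\cE(f_n) = 1$ that converge in $L^2(O)$ to a non-zero $f \in H$. Let $\varphi$ be a test function, and let $\varphi_n$ be given by Proposition \ref{gamma}. The $\varphi_n$ are uniformly bounded, and can be taken to vanish at the sites that are not interior. By \eqref{EPf}, \eqref{Gv} and part (\ref{local:low}) of Proposition \ref{local}, $n^{2-d}\cE(P\varphi_n)$ is at most $C_\varphi q_n/\ln n$ if $d=2$, and at most $C_\varphi q_n (\ln n)^d/n$ if $d \ge 3$. Therefore
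$$
n^{2-d}\cE(\varphi_n,f_n) = n^{2-d}\cE(P\varphi_n,f_n) \to 0.
$$
By \eqref{polar}, $\int \nabla\varphi\cdot\nabla f = 0$ for every test function. So $f=0$, a contradiction.
\end{proof}

\section{Almost sure behaviour}
\label{s:as}
\subsection{The general estimate}
\begin{thm}
\label{general}
Let $k \ge 1$ and $\eps > 0$. For any law of $\tau_0$, there are constants $c$ and $C_\eps$ such that almost surely, for large $n$,
\begin{equation}
\label{approx}
|\lambda_{n,k}^{-1} - \Theta_{n,k}| \le \eps \Theta_{n,k} + C_\eps g_n t_n,
\end{equation}
\begin{equation}
\label{lower}
\min(\lambda_{n,k}^{-1},\Theta_{n,k}) \ge c g_n t_n'.
\end{equation}
\end{thm}
\begin{proof}
Define three quadratic forms on $H_n$ by
$$
A(f) = \min_b \Big\{ \sum_{x \in D_n} \tau_x (f(x)-b)^2 + S_n b^2 \Big\}, \quad N(f) = m_n |f|_2^2, \quad N'(f) = N(f-Pf).
$$
By \eqref{poincare} and part (\ref{deep:small}) of Proposition \ref{deep}, we have $|N - N'| \le o(n^2 m_n) \cE$. Together with Proposition \ref{shallow}, this gives, for large $n$,
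\begin{equation}
\label{sandwich}
(1-\eps) A + N' - \eta \cE \le Q_n \le (1+\eps) A + N' + \eta \cE,
\end{equation}
where $\eta = 2\eps n^2 m_n + C_\eps g_n t_n$. The form $A$ depends only on $Pf$, and $N'$ only on $f - Pf$. So the non-zero eigenvalues of $(1 \pm \eps)A + N'$ are obtained by merging those of $(1\pm\eps)A$ and those of $N'$.

By Proposition \ref{bulk}, $\nu_j(N') = (1+o(1)) \, n^2 m_n/(\sigma\mu_j)$ for each $j$.

To treat $A$, let $W'$ be the matrix $W$ with its entries outside $D_n$ replaced by $0$. Put $\zeta_x = f(x)/\sqrt{G_n(x,x)}$ for $x \in D_n$, and $\zeta_x = 0$ elsewhere. Then
$$
A(f) = \min_b \sum_{x \in B_n} \big( \sqrt{w_x} \, \zeta_x - b \sqrt{\tau_x} \big)^2 = \big| \Pi \sqrt{W'} \zeta \big|^2.
$$
By \eqref{EPf}, $\cE(Pf) = (1+o(1))|\zeta|^2$. Up to a factor $1+o(1)$, the non-zero eigenvalues of $A$ are thus those of $\sqrt{W'}\Pi\sqrt{W'}$, or equivalently those of $\Pi W' \Pi$. Since $0 \le W - W' \le C g_n t_n$, we get
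$$
\nu_j(A) = (1+o(1)) \, \theta_{n,j} + O(g_n t_n).
$$
Finally, $n^2 m_n \le \sigma\mu_k \Theta_{n,k}$. Hence \eqref{variational}, \eqref{sandwich} and the min-max principle give \eqref{approx} with a constant multiple of $\eps$ in place of $\eps$, which is enough.

For \eqref{lower}, let $x_0,\ldots,x_k$ be the sites given by part (\ref{env:exist}) of Proposition \ref{env}. By Proposition \ref{local}, $v_{x_i}(x_i) \ge c g_n$. The functions $v_{x_i}$ have disjoint and non-adjacent supports, so $\sum_x \tau_x f(x)^2 \ge c g_n t_n' \cE(f)$ on their span. Thus $-\L$ has $k+1$ eigenvalues not larger than $1/(c g_n t_n')$, of which at most one is zero. By \eqref{Gv}, we also have $w_{x_i} \ge c g_n t_n'$ for each $i$, and $\theta_{n,k} \ge c g_n t_n'$ by interlacing.
\end{proof}

\subsection{The diffusive regime}
\begin{thm}
\label{moment}
Part (\ref{main:moment}) of Theorem \ref{main} holds.
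\end{thm}
\begin{proof}
For each $K>0$, the moment in the statement is finite if and only if
\begin{equation}
\label{series}
\sum_{\|x\| \ge 2} \P\big[ g_{\|x\|} \tau_x \ge K \|x\|^2 \big] < \infty.
\end{equation}
Suppose that it is finite. By the Borel--Cantelli lemma, $g_n \max_{B_n} \tau = o(n^2)$ almost surely. So the trap times are $o(n^2)$, and so is $g_n t_n$, by part (\ref{env:exist}) of Proposition \ref{env}. Moreover $m_n \to \E[\tau_0]$. The limit now follows from \eqref{approx}.

Suppose that the moment is infinite. Then the series \eqref{series} also diverges when restricted to $5\Z^d$. By independence, there are almost surely infinitely many tame sites $x$ with $g_{\|x\|}\tau_x \ge K\|x\|^2$. For such a site, take $n = 2\|x\|$. The function $v_x$ vanishes on at least half of $B_n$. Distinguishing whether $|b| \ge v_x(x)/2$ or not, we find that
$$
\min_b \sum_{y \in B_n} \tau_y (v_x(y) - b)^2 \ge \frac{v_x(x)^2}{4} \min\Big(\tau_x, \frac{|B_n|}{2}\Big).
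$$
Since $\cE(v_x) = v_x(x) \ge c g_n$, this gives $\lambda_{n,1}^{-1} \ge c \min(K n^2, g_n n^d)$. Now $g_n n^d/n^2 \to \infty$, and $K$ is arbitrary.
\end{proof}

\section{Limit laws}
\label{s:law}
Assumption 2' is in force in this section, and we write $h_n = h(n^d)$. We use the following classical facts (see \cite{res}). The function $h$ varies regularly with index $1/\alpha$, and $n^d F(s h_n) \to s^{-\alpha}$. The ordered values of $(\tau_x/h_n)_{x \in B_n}$ converge in law to $(Z_i)$. If $\alpha<1$, Karamata's theorem gives
\begin{equation}
\label{karamata}
\E[\tau_0 \1_{\{\tau_0 \le s h_n\}}] \sim \frac{\alpha}{1-\alpha} s^{1-\alpha} n^{-d} h_n.
\end{equation}
Hence $\kappa_n \le C n^{2-d}/g_n \to 0$ if $\alpha < 1$. If $\alpha \ge 1$, then $m_n = n^{o(1)}$ and $\kappa_n = n^{2-d/\alpha+o(1)}$. This justifies the values of $\kappa$ given in the introduction.

\subsection{Eigenvalues}
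Parts (\ref{law:bulk}) and (\ref{law:poisson}) of Theorem \ref{law} follow from Theorem \ref{main} and the next proposition.

\begin{prop}
\label{traps}
The finite-dimensional laws of $(\theta_{n,k}/u_n)_{k \ge 1}$ converge to those of the decreasing rearrangement of $(Z_i\Gamma_i)$. In the periodic case with $\alpha<1$, the limit is instead the decreasing sequence of positive roots of $\sum_i Z_i/(\theta - Z_i\Gamma_i) = 0$.
\end{prop}
\begin{proof}
We first show that, if $\tau_0$ is replaced by deterministic values that tend to infinity with $r$, then
\begin{equation}
\label{RGamma}
R_r/g_r \to \Gamma \qquad \text{almost surely}.
\end{equation}
If $a=0$, then $R_r$ does not depend on the environment, and this is clear. Let $a>0$, and let $R_r'$ be the resistance between $\{|x| \le 1\}$ and $\Z^d \setminus B_r$. It does not depend on $\tau_0$. We claim that
\begin{equation}
\label{RR}
\sqrt{R_r'} \le \sqrt{R_r} \le \sqrt{R_r'} + \tau_0^{-a/2}.
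\end{equation}
The first inequality is Rayleigh's monotonicity principle. For the second, let $f$ be supported in $B_r$ with $\cE(f) = 1$, and let $y = \min_{|x| \le 1} f(x)$. The edges at $0$ have conductance at least $\tau_0^a$, so $f(0) \le y + \tau_0^{-a/2}$. If $y>0$, then the function $f \wedge y$ shows that $y^2 \le R_r'$. This proves \eqref{RR}.

If $d \ge 3$, then $R_r' \to \Gamma$ by definition. If $d=2$, then $R_r'/\ln r \to \Gamma$ by Proposition \ref{resist} and \eqref{RR} in the original environment. In both cases \eqref{RGamma} follows from \eqref{RR}.

Fix $s>0$, and let $D_n^s = \{x \in B_n : \tau_x > s h_n\}$. The size of this set is tight. With probability tending to one, its points are interior and the cubes $x + B_{r_n+1}$, $x \in D_n^s$, are disjoint. Condition on $D_n^s$ and on the depths of its points. The other depths in these cubes are then independent, and those in $B_n$ are conditioned to be at most $s h_n$. Removing this last conditioning costs at most $C|D_n^s| r_n^d F(sh_n) \to 0$ in total variation. Now $v_x(x)$ depends only on the environment in $x+B_{r_n+1}$, and is a translate of $R_{r_n}$. By \eqref{Gv} and \eqref{RGamma}, the family
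$$
\big( \tau_x/h_n, \ G_n(x,x)/g_n \big)_{x \in D_n^s}
$$
therefore converges in law to $(Z_i,\Gamma_i)_{i : Z_i > s}$. Outside $D_n^s$, we have $w_x \le Cs u_n$.

List the sites by decreasing depth, so that $W$ acts on $\ell^2(\mathbb{N})$. Letting $s \to 0$, we see that $W/u_n$ converges in law, for the operator norm, to the compact diagonal operator $W_\infty$ with entries $Z_i\Gamma_i$. This settles the Dirichlet case.

In the periodic case, $\Pi$ is the projection orthogonal to the unit vector $e$ with coordinates $(\tau_x/\sum_{B_n}\tau)^{1/2}$. If $\alpha \ge 1$, then $\sum_i Z_i = \infty$, so $\sum_{B_n}\tau/h_n \to \infty$ in probability, and every coordinate of $e$ tends to $0$. Hence $|We|/u_n \to 0$ in probability, and $\Pi W\Pi/u_n$ has the same limit as $W/u_n$.

If $\alpha<1$, then by \eqref{karamata} the vector $e$ converges in law in $\ell^2$, jointly with $W/u_n$, to the vector $e_\infty$ with coordinates $(Z_i/\sum_j Z_j)^{1/2}$. The limit of $\Pi W \Pi/u_n$ is then the compression of $W_\infty$ to $e_\infty^\perp$. Almost surely, the $Z_i\Gamma_i$ are distinct and no coordinate of $e_\infty$ vanishes. So the positive eigenvalues of this compression are simple, and are the solutions of $\langle e_\infty, (\theta - W_\infty)^{-1} e_\infty\rangle = 0$.
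\end{proof}

The points $Z_i\Gamma_i$ form a Poisson process with on average $2^d\E[\Gamma^\alpha]s^{-\alpha}$ points above $s$. This gives \eqref{frechet}.

\subsection{Eigenfunctions}
We now prove part (\ref{law:loc}) of Theorem \ref{law}. Complete $\psi_{n,k}$ into a basis $(\psi_{n,j})$ of eigenfunctions, orthonormal for the measure $\tau$. Put $p_j(x) = \tau_x\psi_{n,j}(x)^2$, so that $\sum_j p_j(x) = 1$. Since $\psi_{n,k}(x)^2 \le G_n(x,x)\cE(\psi_{n,k})$, we have
\begin{equation}
\label{easy}
p_k(x) \le w_x \lambda_{n,k}.
\end{equation}
If $\kappa = \infty$, the right-hand side tends to $0$ in probability, uniformly in $x$, and we are done. Assume that $\kappa<\infty$. By \eqref{easy} and \eqref{lower}, $p_k(x) \to 0$ uniformly over $x \notin D_n$. Moreover, $w_x < \Theta_{n,k}$ at these sites for large $n$.

Let $x \in D_n$. The expansion $G_n(x,y) = \sum_j \lambda_{n,j}^{-1}\psi_{n,j}(x)\psi_{n,j}(y)$ and Parseval's identity give
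$$
\sum_j (\lambda_{n,j}^{-1} - w_x)^2 p_j(x) = \tau_x \sum_{y \neq x} \tau_y G_n(x,y)^2.
$$
By part (\ref{deep:gram}) of Proposition \ref{deep}, the sites $y \in D_n \setminus \{x\}$ contribute $o(w_x \max_y w_y)$ to the right-hand side. By Proposition \ref{shallow}, the other sites contribute at most
$$
\tau_x m_n |G_x|_2^2 + (\eps n^2 m_n + C_\eps g_n t_n) w_x.
$$
As $G_x = PG_x$, part (\ref{deep:small}) of Proposition \ref{deep} shows that the first term is $o(n^2 m_n) w_x$. Also $g_n t_n = o(\Theta_{n,1})$ and $\eps$ is arbitrary. So almost surely, uniformly in $x \in D_n$,
\begin{equation}
\label{quasi}
\sum_j (\lambda_{n,j}^{-1} - w_x)^2 p_j(x) = o(\Theta_{n,1}^2).
\end{equation}

The limit points $Z_i\Gamma_i$ are almost surely distinct from each other and from the numbers $\kappa/(\sigma\mu_j)$. By Proposition \ref{traps} and Theorem \ref{main}, the following alternative thus holds for large $n$, with probability as close to one as we wish if $\delta>0$ is small.

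Either $\Theta_{n,k} = w_x$ for some $x$, and $|\lambda_{n,j}^{-1} - w_x| \ge \delta\Theta_{n,1}$ for all $j \neq k$. In this case \eqref{quasi} gives $1 - p_k(x) = o(1)$. Or else $\Theta_{n,k}$ is not a trap time, and $|\lambda_{n,k}^{-1} - w_x| \ge \delta\Theta_{n,1}$ for all $x$. In this case \eqref{quasi} gives $\max_{x \in D_n} p_k(x) = o(1)$. This completes the proof of Theorem \ref{law}.

\section{Irregular tails}
\label{s:irregular}
It is natural to ask whether part (\ref{main:equiv}) of Theorem \ref{main} holds for every law. It does not. If about $g_n n^{d-2}$ traps share the largest depth, then the two mechanisms interact, and the constant in part (\ref{main:any}) is needed. A similar interaction is known for media with many heavy inclusions \cite{ryb}. We do not determine the exact equivalent for such laws.

\begin{prop}
Let $d \ge 2$ and $a=0$, and consider the Dirichlet case. There is a law of $\tau_0$ for which, almost surely, $\liminf_n \lambda_{n,1}\Theta_{n,1} < 1$.
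\end{prop}
\begin{proof}
Here $\sigma=1$, and $\Gamma$ and $G_n$ are deterministic. By the standard estimates for the simple random walk \cite[Chapters 4 and 6]{ll}, we have $G_n(x,x) \le (\Gamma+o(1))g_n$ on $B_n$. For $x,y \in B_{n/2}$, we also have $G_n(x,x) = (\Gamma+o(1))g_n$ and $G_n(x,y) \ge c n^{2-d}$.

Let $\delta = \Gamma\mu_1/2$. Choose integers $n_j$ growing so fast that the numbers $p_j = \delta g_{n_j}/n_j^2$ satisfy $\sum_j p_j < 1$ and $n_j^d\sum_{i>j}p_i \to 0$. Then choose $1 < y_1 < y_2 < \cdots$ with $p_j y_j/y_{j-1} \to \infty$. Let $\tau_0$ equal $y_j$ with probability $p_j$, and $1$ with the remaining probability.

For $n = n_j$ large, we have $t_n = y_j$ and $m_n \sim p_j y_j$. The largest bulk time is therefore equivalent to $\Gamma g_n y_j/2$. With probability tending to one, no site of $B_n$ is deeper than $y_j$, and then $\Theta_{n,1} \le (\Gamma+o(1)) g_n y_j$.

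On the other hand, the set $I$ of sites of $B_{n/2}$ with depth $y_j$ has size $(\delta+o(1))g_n n^{d-2}$, with probability tending to one. The number $\lambda_{n,1}^{-1}$ is the largest eigenvalue of the matrix $(\sqrt{\tau_x\tau_y}\,G_n(x,y))_{x,y \in B_n}$. Testing with the indicator of $I$ gives
$$
\lambda_{n,1}^{-1} \ge \frac{y_j}{|I|} \sum_{x,y \in I} G_n(x,y) \ge (\Gamma + c\delta + o(1)) \, g_n y_j.
$$
So there is $c'>0$ such that $\P[\lambda_{n_j,1}\Theta_{n_j,1} \le 1-c'] \to 1$. Almost surely, this event occurs for infinitely many $j$.
\end{proof}

\end{document}
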